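\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{\bf A charge identity and $L^2$ orbital stability \\ of solitons in the massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Contreras, Pelinovsky, and Shimabukuro that
solitons of the massive Thirring model are orbitally stable in $L^2$.
If $\lambda$ is an eigenvalue of the Lax equation in the first quadrant, then
the charge minus $8\Arg\lambda$ is a sum of two squares. This conserved quantity
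serves as a Lyapunov functional.
\end{abstract}

\section{Introduction}

The massive Thirring model (MTM) is the nonlinear Dirac system
\begin{equation}\label{MTM}
\left\{\begin{array}{l}
i(u_t+u_x)+v+u|v|^2=0,\\
i(v_t-v_x)+u+v|u|^2=0.
\end{array}\right.
\end{equation}
Its Hamiltonian is strongly indefinite and gives no control of perturbations.
Stability results for its solitons rest instead on the Lax pair found in \cite{KN,KM}.

We write $L^2$ and $H^2$ for the spaces of functions, or of pairs of functions, on $\R$.
The Cauchy problem for \eqref{MTM} was solved in $L^2$ by Candy, and we use his result in the following form.

\begin{thm}[\cite{Candy}]\label{thm-Candy}
The MTM system is globally well-posed in $L^2$. The solution $(u,v)\in C(\R;L^2)$
with initial value $(u_0,v_0)\in L^2$ conserves the charge
$$
Q(u,v):=\|u\|_{L^2}^2+\|v\|_{L^2}^2,
$$
and for each $t$ the map $(u_0,v_0)\mapsto(u,v)(\cdot,t)$ is continuous on $L^2$.
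If $(u_0,v_0)\in H^2$, then $(u,v)\in C(\R;H^2)$.
\end{thm}

The solitons are labelled by a nonzero complex number $\lambda=\delta e^{i\gamma/2}$,
where $\delta=|\lambda|$ and $\gamma=2\Arg\lambda$:
\begin{equation}\label{soliton}
\left\{\begin{array}{l}
u_\lambda(x,t)=i\delta^{-1}\sin\gamma\,\sech\left[\alpha(x+\nu t)-i\frac{\gamma}{2}\right]e^{-i\beta(t+\nu x)},\\[3pt]
v_\lambda(x,t)=-i\delta\sin\gamma\,\sech\left[\alpha(x+\nu t)+i\frac{\gamma}{2}\right]e^{-i\beta(t+\nu x)},
\end{array}\right.
\end{equation}
with
$$
\rho=\frac{\delta^2+\delta^{-2}}{2},\qquad \alpha=\rho\sin\gamma,\qquad
\beta=\rho\cos\gamma,\qquad \nu=\frac{\delta^2-\delta^{-2}}{\delta^2+\delta^{-2}}.
$$
These formulas are defined unless $\lambda$ is purely imaginary, in which case they read $0\cdot\infty$.
We prove the following theorem.

\begin{thm}\label{thm-main}
Let $(u_{\lambda_0},v_{\lambda_0})$ be any of the solitons \eqref{soliton}. There are constants
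$\epsilon_0,C>0$, depending only on $\lambda_0$, with the following property.
If $0<\epsilon\le\epsilon_0$ and $(u_0,v_0)\in L^2$ satisfies
\begin{equation}\label{before}
\|u_0-u_{\lambda_0}(\cdot,0)\|_{L^2}+\|v_0-v_{\lambda_0}(\cdot,0)\|_{L^2}\le\epsilon,
\end{equation}
then the solution in Theorem \ref{thm-Candy} satisfies, for every $t\in\R$,
\begin{equation}\label{after}
\inf_{a,\theta\in\R}\left(\|u(\cdot+a,t)-e^{-i\theta}u_{\lambda_0}(\cdot,t)\|_{L^2}
+\|v(\cdot+a,t)-e^{-i\theta}v_{\lambda_0}(\cdot,t)\|_{L^2}\right)\le C\epsilon.
\end{equation}
\end{thm}

This result is due to Contreras, Pelinovsky, and Shimabukuro \cite[Theorem 1.2]{CPS}.
Their statement allows $\lambda_0$ in \eqref{after} to be replaced by some $\lambda$ with
$|\lambda-\lambda_0|\le C\epsilon$, so it follows from Theorem \ref{thm-main} with $\lambda=\lambda_0$.
The algebraic solitons, which arise in the limit $\gamma\to\pi$, are treated neither there nor here.
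Stability in $H^1$ had been studied earlier in \cite{PS} by means of a higher conserved quantity.

The proof in \cite{CPS}, which is the only earlier one we know of, adapts the method of Mizumachi and
Pelinovsky \cite{MP} for the cubic NLS equation. A B\"acklund transformation removes the soliton,
the remainder is shown to be small by estimates on the eigenvector in exponentially weighted spaces,
and a second B\"acklund transformation, built from solutions of the Lax pair for the evolved remainder,
restores the soliton. The same scheme is applied to the derivative NLS equation in \cite{YFL}.

Our proof works with the given solution only. We show that a potential with an eigenvalue
$\lambda=\delta e^{i\gamma/2}$, $0<\gamma<\pi$, has $Q\ge4\gamma$, because the
\emph{excess charge} $Q-4\gamma$ is a sum of squares. Near a soliton the excess charge
is a smooth nonnegative function that vanishes at the soliton, so it is $\mathcal{O}(\epsilon^2)$
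by Taylor's formula. This observation replaces the weighted estimates.
In the other direction, one application of Duhamel's formula to a scalar equation shows that the
excess charge controls the squared distance to the soliton orbit. This replaces the reconstruction.
We never need to know that a B\"acklund transformation maps solutions to solutions,
and all velocities are handled at once, without Lorentz transformations.

Several ingredients have antecedents. The functions $U$ and $V$ below are read off from the
B\"acklund formulas of \cite{CPS}, and $|u-U|$, $|v-V|$ are the moduli of the transformed fields.
The persistence of the eigenvalue and the final density argument also occur in \cite{CPS};
we prove both, the first in a space where no gauge transformation is required.
Our charge identity is the MTM counterpart of the formula for the mass removed by a B\"acklund
transformation of the derivative NLS equation \cite{BP,HKV}. Shen, Wu, and Yang \cite{SWY}
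use that formula to obtain smallness of the remainder, within the removal and reconstruction scheme.
Completing a square up to a total derivative is the device of Bogomolny \cite{Bog}.
Killip and Vi\c{s}an \cite{KV} deduce stability of KdV multisolitons from a variational problem with
prescribed eigenvalues; see also \cite{KT} for the NLS equation, and \cite{CFL} for quadratic stability
of eigenvalue bounds for Schr\"odinger operators. No result of these papers is used below.

Section 2 contains the charge identity and an outline of the argument.
Section 3 bounds the excess charge of the initial data.
Section 4 shows that this bound persists in time and keeps the solution near the soliton orbit.
Theorem \ref{thm-main} is deduced in Section 5.

\section{Charge identity for the MTM system}

Until Section 5, the parameter $\lambda$ lies in the quadrant
$\Omega:=\{\re\lambda>0,\ \im\lambda>0\}$, so that $\gamma\in(0,\pi)$ and $\alpha>0$.
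Both Lax operators are built from the matrix
$$
B(f,k):=\frac{i}{4}\begin{pmatrix}|f|^2-k^2&2k\bar f\\ 2kf&k^2-|f|^2\end{pmatrix},
$$
namely
$$
L(u,v,\lambda):=B(u,\lambda^{-1})-B(v,\lambda),\qquad
A(u,v,\lambda):=-B(u,\lambda^{-1})-B(v,\lambda).
$$
Multiplying out the matrices gives the classical fact \cite{KN,KM} that every $C^1$ solution of \eqref{MTM} satisfies
\begin{equation}\label{curvature}
\partial_tL-\partial_xA+[L,A]=0.
\end{equation}
We put
$$
\kappa:=\frac i2\left(\bar\lambda^2-\bar\lambda^{-2}\right)=\alpha+i\beta\nu,
\qquad \sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
so that $L(0,0,\lambda)=-\frac12\bar\kappa\sigma_3$.

We call $\lambda\in\Omega$ an \emph{eigenvalue} of $(u,v)\in L^2$ if the equation
\begin{equation}\label{spectral}
\partial_x\vec\psi=L(u,v,\lambda)\vec\psi
\end{equation}
has a nonzero solution $\vec\psi=(\psi_1,\psi_2)^t$ in $W^{1,1}:=W^{1,1}(\R;\C^2)$.
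Elements of $W^{1,1}$ are absolutely continuous, belong to $L^2\cap L^\infty$, and tend to zero at infinity.
Since $L$ is locally integrable, an eigenvector $\vec\psi$ is nonzero at every point.

For $\re k>0$ and a nonzero vector $\vec\psi\in\C^2$, define
$$
D_k(\vec\psi):=k|\psi_1|^2+\bar k|\psi_2|^2,\qquad
S_k(\vec\psi):=\frac{(\bar k^2-k^2)\bar\psi_1\psi_2}{D_k(\vec\psi)}.
$$
We have $\re D_k=|\vec\psi|^2\re k>0$. Hence $\Arg D_k$ and $S_k$ are smooth in $\vec\psi$, and $|S_k|\le2|\im k|$.
Both are unchanged when $\vec\psi$ is multiplied by a nonzero scalar.
The algebra needed in this paper is collected in one lemma.

\begin{lem}\label{lem-algebra}
Write $D=D_k(\vec\psi)$, $S=S_k(\vec\psi)$, and $\omega=D/\bar D$.
For every $f\in\C$, the derivative of $\Arg D$ at $\vec\psi$ in the direction $B(f,k)\vec\psi$ equals
\begin{equation}\label{alg1}
\tfrac14\left(|f-S|^2-|f|^2\right).
\end{equation}
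Moreover,
\begin{align}
B(S,k)\vec\psi&=\left(\tfrac12|k|^2\im\omega-\tfrac i4\bar k^2\sigma_3\right)\vec\psi,\label{alg2}\\
\det\left[\vec\psi,\,k(\partial_kB)(S,k)\vec\psi\,\right]&=i|k|^2(\re\omega)\,\psi_1\psi_2,\label{alg3}
\end{align}
where $\partial_k$ acts on the second argument of $B$ only.
\end{lem}

\begin{proof}
Let $n_j=|\psi_j|^2$, $z=\bar\psi_1\psi_2$, and $m=\im k^2$, so that $S=-2imz/D$.
With a dot for the directional derivative,
$$
\dot n_1=\tfrac12mn_1-\im(k\bar fz),\qquad \dot n_2=-\tfrac12mn_2+\im(\bar k\bar fz).
$$
Therefore
$$
\im(\bar D\dot D)=m(n_2\dot n_1-n_1\dot n_2)=m^2|z|^2-m\im(\bar D\bar fz).
$$
Dividing by $|D|^2$ gives $\im(\dot D/D)=\frac14|S|^2-\frac12\re(\bar fS)$, which is \eqref{alg1}.

Next, $(\bar k^2-k^2)n_1=\bar k\bar D-kD$ and $(k^2-\bar k^2)n_2=k\bar D-\bar kD$. Hence
$$
S\psi_1=(\bar k\bar\omega-k)\psi_2,\qquad \bar S\psi_2=(k-\bar k\omega)\psi_1,\qquad
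|S|^2=|k|^2(\omega+\bar\omega)-k^2-\bar k^2.
$$
By these relations, the components of $B(S,k)\vec\psi$ are
$\frac i4[|k|^2(\bar\omega-\omega)-\bar k^2]\psi_1$ and $\frac i4[|k|^2(\bar\omega-\omega)+\bar k^2]\psi_2$,
which is \eqref{alg2}. The determinant in \eqref{alg3} is
$$
\tfrac i2\left(2k^2\psi_1\psi_2+kS\psi_1^2-k\bar S\psi_2^2\right)
=\tfrac i2|k|^2(\omega+\bar\omega)\psi_1\psi_2.\qedhere
$$
\end{proof}

We apply the lemma with $k=\lambda^{-1}$ and with $k=\lambda$. Set
$$
U:=S_{\lambda^{-1}}(\vec\psi),\qquad V:=S_\lambda(\vec\psi),\qquad \Theta:=\Arg D_\lambda(\vec\psi).
$$
Since $D_{\lambda^{-1}}=\delta^{-2}\overline{D_\lambda}$, we have $\Arg D_{\lambda^{-1}}=-\Theta$.
Thus \eqref{alg2} and \eqref{alg3} give
\begin{align}
L(U,V,\lambda)\vec\psi&=\left(\tfrac12\kappa\sigma_3-\rho\sin2\Theta\right)\vec\psi,\label{diagonal}\\
\det\left[\vec\psi,\,\lambda(\partial_\lambda L)(U,V,\lambda)\vec\psi\,\right]&=-2i\rho\,\psi_1\psi_2\cos2\Theta.\label{det}
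\end{align}

\begin{prop}\label{prop-identity}
Let $\lambda$ be an eigenvalue of $(u,v)\in L^2$ with eigenvector $\vec\psi$.
Then $|\psi_1|=|\psi_2|$ at some point, and the excess charge satisfies
\begin{equation}\label{identity}
E(u,v,\lambda):=Q(u,v)-4\gamma=\|u-U\|_{L^2}^2+\|v-V\|_{L^2}^2.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{spectral} and \eqref{alg1}, almost everywhere
\begin{equation}\label{local}
|u|^2+|v|^2-4\partial_x\Theta=|u-U|^2+|v-V|^2.
\end{equation}
Suppose that $|\psi_1|\le M|\psi_2|$ on some half-line $[x_0,\infty)$. Then $\psi_2\ne0$ there, and
the second row of \eqref{spectral} gives $\partial_x\log|\psi_2|\ge\frac\alpha2-M|L_{21}|$, where $L_{21}\in L^2$.
Hence
$$
\log\left|\frac{\psi_2(x)}{\psi_2(x_0)}\right|\ge\frac\alpha2(x-x_0)-M\|L_{21}\|_{L^2}\sqrt{x-x_0}\to\infty
\quad\mbox{as }x\to\infty,
$$
which is impossible because $\vec\psi$ is bounded. Therefore $\psi_2/\psi_1\to0$ along a sequence $x_n\to\infty$.
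In the same way, the first row shows that $\psi_1/\psi_2\to0$ along a sequence $y_n\to-\infty$.
The intermediate value theorem gives the first claim.
Also $\Theta(x_n)\to\gamma/2$ and $\Theta(y_n)\to-\gamma/2$, so \eqref{identity} follows by integrating
\eqref{local} over $[y_n,x_n]$ and letting $n\to\infty$.
\end{proof}

Let us see what these formulas give for the soliton. Put
$$
c(x):=\cosh\left(\alpha x+i\frac\gamma2\right),\qquad
\vec\psi_\lambda(x):=\frac{1}{|c(x)|}\begin{pmatrix}e^{\kappa x/2}\\ e^{-\kappa x/2}\end{pmatrix}\in W^{1,1}.
$$
For this vector, $D_\lambda=2\delta c/|c|^2$ and $\bar\psi_1\psi_2=e^{-i\beta\nu x}/|c|^2$. Comparison with \eqref{soliton} shows that
\begin{equation}\label{UV-soliton}
S_{\lambda^{-1}}(\vec\psi_\lambda)=u_\lambda(\cdot,0),\qquad S_\lambda(\vec\psi_\lambda)=v_\lambda(\cdot,0).
\end{equation}
Furthermore, $e^{2i\Theta}=c^2/|c|^2$ and $2|c|^2=\cosh(2\alpha x)+\cos\gamma$, so that
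$$
\rho\sin2\Theta=\frac{\alpha\sinh(2\alpha x)}{2|c|^2}=\partial_x\log|c|.
$$
By \eqref{diagonal}, $\vec\psi_\lambda$ is an eigenvector of the soliton at $t=0$, with eigenvalue $\lambda$.
By \eqref{identity} and \eqref{UV-soliton}, \emph{the excess charge of the soliton is zero}.
Finally, $\psi_1\psi_2\cos2\Theta=\re c^{-2}$ and $\int_\R c^{-2}dx=2/\alpha$, so \eqref{det} yields
\begin{equation}\label{simple}
\int_\R\det\left[\vec\psi_\lambda,\,(\partial_\lambda L)\vec\psi_\lambda\right]dx=-\frac{4i}{\lambda\sin\gamma}\ne0,
\end{equation}
where $\partial_\lambda L$ is evaluated at the soliton.

We measure the distance to the soliton orbit by
$$
\dist_\lambda(u,v):=\inf_{a,\theta\in\R}\left(\|u(\cdot+a)-e^{-i\theta}u_\lambda(\cdot,0)\|_{L^2}
+\|v(\cdot+a)-e^{-i\theta}v_\lambda(\cdot,0)\|_{L^2}\right).
$$
The proof of Theorem \ref{thm-main} has three steps.

\medskip
\emph{Step 1: The initial excess charge.} Data satisfying \eqref{before} have an eigenvalue
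$\lambda=\lambda_0+\mathcal{O}(\epsilon)$ with $E=\mathcal{O}(\epsilon^2)$ (Lemma \ref{lem-upper}).

\medskip
\emph{Step 2: Conservation.} The number $\lambda$ remains an eigenvalue for all times, and $E$ is constant (Lemma \ref{lem-time}).

\medskip
\emph{Step 3: Coercivity.} At each fixed time, $\dist_\lambda=\mathcal{O}(\sqrt E)$ (Lemma \ref{lem-lower}).

\section{From a perturbed soliton to a small excess charge}

Fix $\lambda_0\in\Omega$. For $(u,v)\in L^2$, let
$$
d(u,v):=\|u-u_{\lambda_0}(\cdot,0)\|_{L^2}+\|v-v_{\lambda_0}(\cdot,0)\|_{L^2}.
$$

\begin{lem}\label{lem-upper}
There are $\epsilon_1,C_1>0$ such that every $(u,v)\in L^2$ with $d(u,v)\le\epsilon_1$ has an eigenvalue
$\lambda\in\Omega$ satisfying
$$
|\lambda-\lambda_0|\le C_1d(u,v),\qquad E(u,v,\lambda)\le C_1d(u,v)^2.
$$
\end{lem}

\begin{proof}
Let $\vec\phi=\vec\psi_{\lambda_0}$, and let $L_0$ and $L_0'$ be the values of $L$ and $\partial_\lambda L$
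at the soliton and $\lambda=\lambda_0$. Consider the map $F:W^{1,1}\times\Omega\times L^2\to L^1\times\C$,
$$
F(\vec\psi,\lambda,u,v):=\left(\partial_x\vec\psi-L(u,v,\lambda)\vec\psi,\ \psi_1(0)-\phi_1(0)\right),
$$
which vanishes at $(\vec\phi,\lambda_0)$ and the soliton. Because $W^{1,1}$ embeds in $L^1\cap L^2\cap L^\infty$,
the term $L\vec\psi$ is a finite sum of bounded real-multilinear maps of $u$, $v$, $\vec\psi$ into $L^1$,
multiplied by powers of $\lambda$. Hence $F$ is a $C^\infty$ map of real Banach spaces.
Its derivative in $(\vec\psi,\lambda)$ at that point is
$$
T(\vec\chi,\mu)=\left(\partial_x\vec\chi-L_0\vec\chi-\mu L_0'\vec\phi,\ \chi_1(0)\right).
$$

We claim that $T$ is invertible. Since $\re\kappa>0$, the operator
$(\vec\chi,\mu)\mapsto(\partial_x\vec\chi+\frac12\bar\kappa\sigma_3\vec\chi,\mu)$, taken at $\lambda_0$, is an isomorphism
of $W^{1,1}\times\C$ onto $L^1\times\C$; it is inverted by convolution with one-sided exponentials.
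It differs from $T$ by an operator of finite rank and by multiplication with a bounded matrix function
that tends to zero at infinity. The latter is compact from $W^{1,1}$ to $L^1$ by Rellich's theorem.
Thus $T$ is Fredholm of index zero. If $T(\vec\chi,\mu)=0$, then, as $L_0$ has zero trace,
$$
\partial_x\det[\vec\phi,\vec\chi]=\mu\det[\vec\phi,L_0'\vec\phi].
$$
Integrating over $\R$ and using \eqref{simple}, we get $\mu=0$. Then $\det[\vec\phi,\vec\chi]$ is constant,
hence zero, so the solution $\vec\chi$ is a constant multiple of $\vec\phi$.
Since $\chi_1(0)=0\ne\phi_1(0)$, we have $\vec\chi=0$. This proves the claim.

By the implicit function theorem, every $(u,v)$ near the soliton has an eigenvalue $\Lambda(u,v)\in\Omega$,
where $\Lambda$ is $C^\infty$ and equals $\lambda_0$ at the soliton. This gives the first bound. The function
$$
(u,v)\mapsto Q(u,v)-8\Arg\Lambda(u,v)
$$
is $C^\infty$, is nonnegative by Proposition \ref{prop-identity}, and vanishes at the soliton.
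Its first derivative therefore vanishes there. Its second derivative is bounded on a small ball by continuity,
so Taylor's formula gives the second bound.
\end{proof}

\section{From a small excess charge to a perturbed soliton}

We first carry the eigenvalue along the flow by the standard Lax argument.

\begin{lem}\label{lem-time}
Let $(u,v)\in C(\R;H^2)$ solve \eqref{MTM}. An eigenvalue $\lambda$ of $(u,v)(\cdot,0)$ is an eigenvalue
of $(u,v)(\cdot,t)$ for every $t\in\R$.
\end{lem}

\begin{proof}
By \eqref{MTM}, we also have $(u,v)\in C^1(\R;H^1)$. Hence $L$ and $A$ are $C^1$ in $(x,t)$ and bounded
on every strip $|t|\le t_0$, and the eigenvector $\vec\psi(\cdot,0)$ is $C^1$.
Extend it to all $t$ by solving $\partial_t\vec\psi=A\vec\psi$ for each $x$.
The solution is differentiable in the parameter $x$, and \eqref{curvature} gives
$$
\partial_t(\partial_x\vec\psi-L\vec\psi)=A(\partial_x\vec\psi-L\vec\psi).
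$$
Thus \eqref{spectral}, which holds at $t=0$, holds for all $t$.
The vector $\vec\psi$ is nowhere zero, and $|\vec\psi(x,t)|\le C(t)|\vec\psi(x,0)|$ by Gronwall's inequality.
So $\vec\psi(\cdot,t)$ is integrable, and then so is $\partial_x\vec\psi=L\vec\psi$.
\end{proof}

The next lemma concerns a single pair of functions and does not involve time.

\begin{lem}\label{lem-lower}
For every compact set $K\subset\Omega$ there are $\eta,C_2>0$ such that, if $(u,v)\in L^2$ has an eigenvalue
$\lambda\in K$ with $E:=E(u,v,\lambda)\le\eta$, then
$$
\dist_\lambda(u,v)\le C_2\sqrt E.
$$
\end{lem}

\begin{proof}
We take $\eta\le1$, and $\lesssim$ denotes an inequality up to a constant that depends only on $K$.
Equation \eqref{spectral}, $E$, and $\dist_\lambda$ are invariant under translations and under
$(u,v,\psi_1,\psi_2)\mapsto(e^{i\theta}u,e^{i\theta}v,\psi_1,e^{i\theta}\psi_2)$.
By the first claim of Proposition \ref{prop-identity}, we may therefore assume that $\psi_1(0)=\psi_2(0)\ne0$.

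Let $r:=(|u-U|^2+|v-V|^2)^{1/2}$, so that $\|r\|_{L^2}^2=E$ by \eqref{identity}.
Since $|U|+|V|\lesssim1$, the entries of $R:=L(u,v,\lambda)-L(U,V,\lambda)$ satisfy $|R_{jl}|\lesssim r+r^2$.
By \eqref{diagonal}, the eigenvalue equation reads
$$
\partial_x\vec\psi=\left(\tfrac12\kappa\sigma_3-\rho\sin2\Theta+R\right)\vec\psi.
$$
The scalar term drops out of the equation for the ratio $w:=\psi_2/\psi_1$:
\begin{equation}\label{riccati}
\partial_xw+\kappa w=R_{21}+(R_{22}-R_{11})w-R_{12}w^2,\qquad w(0)=1.
\end{equation}
Let $[0,b)$ be the maximal interval on which $|\psi_2|<2|\psi_1|$. On this interval, Duhamel's formula gives
\begin{equation}\label{duhamel}
|w(x)-e^{-\kappa x}|\lesssim G(x):=\int_0^xe^{-\alpha(x-y)}\left(r(y)+r(y)^2\right)dy.
\end{equation}
By Young's inequality,
$$
\|G\|_{L^\infty(0,\infty)}+\|G\|_{L^2(0,\infty)}\lesssim\|r\|_{L^2}+\|r^2\|_{L^1}\lesssim\sqrt E.
$$
If $\eta$ is small enough, it follows that $|w|\le3/2$ on $[0,b)$. Since $\vec\psi$ is continuous and nowhere zero,
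this forces $b=\infty$. Hence $\|w-e^{-\kappa x}\|_{L^2(0,\infty)}\lesssim\sqrt E$.

For $k=\lambda^{\pm1}$, we have
$$
S_k(\vec\psi)=\frac{(\bar k^2-k^2)w}{k+\bar k|w|^2},
$$
which is a Lipschitz function of $w$ on the disk $|w|\le2$, uniformly in $\lambda\in K$.
By \eqref{UV-soliton}, substituting $e^{-\kappa x}$ for $w$ produces the soliton. Therefore
\begin{equation}\label{half}
\|U-u_\lambda(\cdot,0)\|_{L^2(0,\infty)}+\|V-v_\lambda(\cdot,0)\|_{L^2(0,\infty)}\lesssim\sqrt E.
\end{equation}
For $x\le0$ we use $\tilde w:=\psi_1/\psi_2$, for which $\tilde w(0)=1$ and
$$
\partial_x\tilde w-\kappa\tilde w=R_{12}+(R_{11}-R_{22})\tilde w-R_{21}\tilde w^2,\qquad
S_k(\vec\psi)=\frac{(\bar k^2-k^2)\overline{\tilde w}}{k|\tilde w|^2+\bar k}.
$$
The same argument, run towards $-\infty$, compares $\tilde w$ with $e^{\kappa x}$ and gives \eqref{half} on $(-\infty,0)$.
Since $\|u-U\|_{L^2}$ and $\|v-V\|_{L^2}$ are at most $\sqrt E$, the triangle inequality finishes the proof.
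\end{proof}

\section{Proof of Theorem \ref{thm-main}}

If $\lambda_0$ is real, the soliton is zero and \eqref{after} follows from conservation of charge.
Otherwise, replacing $\lambda_0$ by $-\lambda_0$ or by $\bar\lambda_0$ only changes the sign of \eqref{soliton},
and \eqref{MTM} is invariant under $(u,v)\mapsto(-u,-v)$. We may thus assume that $\lambda_0\in\Omega$.
The soliton at time $t$ is a translate of the soliton at time $0$, multiplied by a constant phase.
Hence the left side of \eqref{after} equals $\dist_{\lambda_0}(u(\cdot,t),v(\cdot,t))$.

Fix a closed disk $K\subset\Omega$ centered at $\lambda_0$. For $\lambda\in K$, the derivatives of
$u_\lambda(x,0)$ and $v_\lambda(x,0)$ with respect to $\delta$ and $\gamma$ are bounded and decay exponentially in $x$,
uniformly in $\lambda$. So there is a constant $C_3$ such that
\begin{equation}\label{lipschitz}
\dist_{\lambda_0}\le\dist_\lambda+C_3|\lambda-\lambda_0|,\qquad\lambda\in K.
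\end{equation}

Suppose first that $(u_0,v_0)\in H^2$ and $d:=d(u_0,v_0)\le2\epsilon_0$. If $\epsilon_0$ is small enough,
Lemma \ref{lem-upper} provides an eigenvalue $\lambda\in K$ with
$$
|\lambda-\lambda_0|\le C_1d,\qquad E(u_0,v_0,\lambda)\le C_1d^2\le\eta.
$$
By Theorem \ref{thm-Candy} and Lemma \ref{lem-time}, the pair $(u,v)(\cdot,t)$ has the same eigenvalue and the same charge,
hence the same excess charge. Lemma \ref{lem-lower} and \eqref{lipschitz} now give
\begin{equation}\label{final}
\dist_{\lambda_0}(u(\cdot,t),v(\cdot,t))\le\left(C_2\sqrt{C_1}+C_1C_3\right)d(u_0,v_0),\qquad t\in\R.
\end{equation}

For each fixed $t$, both sides of \eqref{final} are continuous functions of $(u_0,v_0)\in L^2$,
by Theorem \ref{thm-Candy} and the triangle inequality. Since $H^2$ is dense in $L^2$,
the bound \eqref{final} holds for all $(u_0,v_0)\in L^2$ with $d(u_0,v_0)\le\epsilon_0$.
This proves \eqref{after}. \qed

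\end{document}
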